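\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{float}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
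\newtheorem{rem}[thm]{Remark}

\title{Operational cobordism and its specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine to what extent the universality of Levine--Morel algebraic cobordism carries over to the operational cobordism of singular schemes, a problem left open by Gonz\'alez and Karu. Over a field of characteristic 0, we show that operational cobordism is universal among the bivariant theories of geometric type that have descent for envelopes. We then prove that its base change along a map $\Lb \to R$ from the Lazard ring is the operational theory of $R \otimes_\Lb \Omega_*$ if and only if $R$ is Landweber exact. In particular, the operational $K$-theory of Anderson--Payne satisfies a Conner--Floyd theorem, while the Chow cohomology of Fulton--MacPherson is not a specialization of operational cobordism. Locally at a prime $p$, Chow cohomology is recovered in dimensions up to $p+1$, and this bound is sharp.
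\end{abstract}

\tableofcontents

\section{Introduction}

Over a field of characteristic 0, the algebraic bordism $\Omega_*$ of Levine and Morel \cite{LM} is universal in two senses. First, it maps uniquely to every oriented Borel--Moore homology theory. Second, the classical theories are obtained from it by a change of coefficients: if $\Lb \to \Zb$ and $\Lb \to \Zb[\beta^{\pm 1}]$ classify the formal group laws $x+y$ and $x+y-\beta xy$, then
\begin{equation}\label{ClassicalEq}
\Zb \otimes_\Lb \Omega_*(X) \cong \CH_*(X)
\quad \text{and} \quad
\Zb[\beta^{\pm 1}] \otimes_\Lb \Omega_*(X) \cong G_0(X)[\beta^{\pm 1}].
\end{equation}
The first isomorphism is due to Levine and Morel. The second, an algebraic version of the theorem of Conner and Floyd \cite{CF}, was proved by them for smooth $X$, and by Dai \cite{Da} and Gonz\'alez--Karu \cite{GK3} for singular $X$.

When $X$ is singular, these groups carry no intersection product. Fulton and MacPherson \cite{FM} attach to a homology theory an \emph{operational} bivariant theory, whose elements are compatible families of operators on homology, and this gives every scheme a cohomology ring. The theories that concern us are the following.

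\begin{table}[H]
\centering
\begin{tabular}{|l|l|}
\hline
Symbol & Theory \\ \hline
$\op\CH^*$ & Operational Chow theory, or Chow cohomology \cite{FM,Fu} \\ \hline
$\op K^0$ & Operational $K$-theory \cite{AP} \\ \hline
$\op\Omega^*$ & Operational cobordism \cite{GK1} \\ \hline
$\op\Omega^*_R$ & Operational theory of $R \otimes_\Lb \Omega_*$, for a graded $\Lb$-algebra $R$ \\ \hline
$\Omega^*_\der$ & Bivariant cobordism of derived schemes \cite{An1,An2} \\ \hline
\end{tabular}
\caption{Bivariant theories in this article. All but the last are operational.}
\end{table}

\noindent When introducing $\op\Omega^*$, Gonz\'alez and Karu pointed out that they could prove no universality statement like that of Levine--Morel, either for the bivariant theory or for its cohomology rings (\cite{GK1}, Introduction). The difficulty is that operators on one homology theory do not in general induce operators on another. The analogue of (\ref{ClassicalEq}) meets a different obstacle. Operational groups are computed as kernels of maps between homology groups \cite{Ki}, and neither $\Zb$ nor $\Zb[\beta^{\pm1}]$ is flat over $\Lb$.

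The closest earlier results are due to Annala. Building on the work of Lowrey and Sch\"urg \cite{LS}, he constructed $\Omega^*_\der$, showed that its cohomology rings specialize to the Grothendieck rings of vector bundles \cite{An1}, and characterized it by a universal property \cite{An2}. He also showed that suitable bivariant extensions of $\Omega_*$ map \emph{to} $\op\Omega^*$ (\cite{An2} Theorems 1.2 and 4.9). Here we study the maps \emph{out of} $\op\Omega^*$, and its specializations.

\subsection{Summary of results}

We work with quasi-projective schemes over a field $k$ of characteristic 0. Call a bivariant theory \emph{of geometric type} if it satisfies the axioms for which $\Omega^*_\der$ is universal (Definition \ref{GeomDef}). Adding one axiom, descent for envelopes (Definition \ref{DescentDef}), singles out operational cobordism.

\begin{thm}\label{UnivThm}
The theory $\op\Omega^*$ is of geometric type and has descent. Moreover:
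\begin{enumerate}
\item if $\Bb^*$ is a bivariant theory of geometric type having descent, then there is a unique orientation preserving Grothendieck transformation $\op\Omega^* \to \Bb^*$;
\item if $H^*$ is a presheaf of graded rings having descent, and its restriction to smooth schemes is an oriented cohomology theory in the sense of \cite{LM}, then there is a unique map of presheaves of graded rings $\op\Omega^* \to H^*$ that commutes with projective pushforwards between smooth schemes.
\end{enumerate}
\end{thm}

\noindent The proof is short once the results of \cite{An2} are available. Most of the work goes into the second sense of universality. For every graded $\Lb$-algebra $R$, extension of scalars defines a Grothendieck transformation
$$\gamma_R: R \otimes_\Lb \op\Omega^*(X \to Y) \to \op\Omega^*_R(X \to Y).$$
It is bijective for all $R$ when $Y$ is smooth. Our main result says exactly what happens in the presence of singularities.

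\begin{thm}\label{BaseChangeThm}
The following are equivalent for a graded $\Lb$-algebra $R$:
\begin{enumerate}
\item $R$ is Landweber exact;
\item $\gamma_R$ is an isomorphism of bivariant theories;
\item $R \otimes_\Lb \op\Omega^*(X) \to \op\Omega^*_R(X)$ is surjective for all normal projective varieties $X$;
\item $R \otimes_\Lb \op\Omega^*(X) \to \op\Omega^*_R(X)$ is injective for all normal quasi-projective varieties $X$.
\end{enumerate}
\end{thm}

\noindent Thus base change holds for the Brown--Peterson and Johnson--Wilson theories, and it fails for Chow groups, connective $K$-theory and the Morava $K$-theories. The multiplicative law gives an operational Conner--Floyd theorem.

\begin{cor}\label{CFCor}
There is an isomorphism of bivariant theories
$$\Zb[\beta^{\pm 1}] \otimes_\Lb \op\Omega^*(X \to Y) \cong \op K^0(X \to Y)[\beta^{\pm 1}].$$
\end{cor}

For Chow cohomology we can say precisely where the failure begins.

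\begin{thm}\label{ChowThm}
Let $p$ be a prime, and consider the map
$$\gamma_{(p)}: \Zb_{(p)} \otimes_\Lb \op\Omega^*(X) \to \Zb_{(p)} \otimes \op\CH^*(X).$$
\begin{enumerate}
\item If $\dim X \leq p+1$, then $\gamma_{(p)}$ is an isomorphism.
\item There is a reduced projective scheme of dimension $p+2$ for which $\gamma_{(p)}$ is not surjective. There is also a reduced projective scheme for which it is not injective.
\item There is a finite morphism $X \to X'$ inducing an isomorphism on $\op\Omega^*$ but not on $\Zb_{(p)} \otimes \op\CH^*$.
\end{enumerate}
\end{thm}

\noindent In particular, $\Zb \otimes_\Lb \op\Omega^*(X) \cong \op\CH^*(X)$ holds for all threefolds, but not for all fourfolds. By the last claim, no other functorial construction can recover Chow cohomology from operational cobordism either.

The positive half of Theorem \ref{BaseChangeThm} rests on Landweber's exact functor theorem \cite{La}. That theorem was brought to motivic homotopy theory by Naumann, Spitzweck and \O stv\ae r \cite{NSO}, and Sechin \cite{Se} has applied Landweber's structure theory to the cobordism of smooth varieties. The negative half uses polygons of $\Pb^1$-bundles over products of projective spaces. The modules they produce are modelled on the bordism of products of lens spaces, as in the Conner--Floyd conjecture proved by Ravenel and Wilson \cite{RW}.

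\subsection{Structure of the article}

Section \ref{BackgroundSect} collects what we need about operational theories and formal group laws. Theorems \ref{UnivThm}, \ref{BaseChangeThm} and \ref{ChowThm} are proved in Sections \ref{UnivSect}, \ref{BaseChangeSect} and \ref{ChowSect}. Appendix \ref{LNSect}, which does not depend on the results of the main text, shows that the Landweber--Novikov operation is compatible with refined pullbacks.

\subsection*{Conventions}

All schemes and derived schemes are quasi-projective over $k$; derived schemes appear only in Section \ref{UnivSect}. Smooth schemes may be disconnected, and dimensions in gradings are then read componentwise. We write $\Bb^*(X)$ for the bivariant group of the identity of $X$. Elements of $\Lb_m$ have homological degree $m$ and cohomological degree $-m$. Algebras over $\Lb$ are commutative, and unadorned tensor products are over $\Zb$. Numbered references to \cite{An2} follow its arXiv version.

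\section{Background on operational theories}\label{BackgroundSect}

This section fixes notation and reviews known results, mostly from \cite{GK1,Ki}. We include the short proofs, since we need them for all coefficient rings at once.

\subsection{Operational theories}

Let $R$ be a graded $\Lb$-algebra and put $\Omega^R_* := R \otimes_\Lb \Omega_*$. For smooth $Y$ we write $\Omega^i_R(Y) := \Omega^R_{\dim Y - i}(Y)$, and $1_Y$ for the fundamental class. The theory $\Omega^R_*$ inherits projective pushforwards, external products and Chern class operators. It also inherits the \emph{refined pullbacks}
$$h^!: \Omega^R_*(T) \to \Omega^R_*(T \times_Z Z')$$
attached to an lci morphism $h: Z' \to Z$ and a morphism $T \to Z$. These are functorial, they commute with each other and with the operations just listed, and they are unchanged if $h$ is replaced by a Tor-independent base change (\cite{LM} Section 6.6). When $T=Z$ we write $h^*$.

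\begin{cons}\label{OpCons}
An element $c$ of $\op\Omega^i_R(X \to Y)$ is a family of $R$-linear maps
$$c: \Omega^R_*(T) \to \Omega^R_{*-i}(X \times_Y T),$$
one for each $T \to Y$, commuting with projective pushforwards and refined pullbacks. Such a family also commutes with external products, because $\Omega^R_*(Z)$ is spanned over $R$ by classes $[V \to Z]$ with $V$ smooth. For $R = \Lb$ we omit the subscript.

These groups form a bivariant theory \cite{GK1}. The product $\bullet$ is composition of operators, pullback is restriction of the family, and pushforward is composition with the pushforward in homology. An lci morphism $h$ has the orientation $\theta(h) := h^!$. Sending $r \otimes c$ to $r$ times the $R$-linear extension of $c$ defines $\gamma_R$, which visibly respects all of this structure.
\end{cons}

Among the bivariant axioms we single out the \emph{projection formula}: for $c$ over $X \to Y$, a projective $f: Y' \to Y$ with base change $f'$, and $d$ over $Y' \to Y \to Z$,
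\begin{equation}\label{ProjEq}
c \bullet f_*(d) = f'_*\big(f^*(c) \bullet d\big).
\end{equation}

\begin{lem}\label{DualityLem}
If $Y$ is smooth, then $c \mapsto c(1_Y)$ is an isomorphism $\op\Omega^*_R(X \to Y) \cong \Omega^R_{\dim Y - *}(X)$. It identifies the bivariant pullback along a morphism $h: Y' \to Y$ of smooth schemes with $h^!$.
\end{lem}
\begin{proof}
Let $\Delta$ be the diagonal of $Y$. For $T \to Y$ and $a \in \Omega^R_*(T)$ we have $a = \Delta^!(1_Y \times a)$, so $c(a) = \Delta^!(c(1_Y) \times a)$. Conversely, for $z \in \Omega^R_*(X)$ the formula $a \mapsto \Delta^!(z \times a)$ defines an operational class whose value on $1_Y$ is $z$. Finally, $c(1_{Y'}) = c(h^!1_Y) = h^!c(1_Y)$.
\end{proof}

\subsection{Descent}

An \emph{envelope} is a projective morphism $Y' \to Y$ such that each subvariety of $Y$ is the birational image of a subvariety of $Y'$. It is \emph{smooth} if $Y'$ is smooth over $k$. Envelopes are stable under composition and base change. By resolution of singularities and Noetherian induction, every envelope of $Y$ is dominated by a smooth envelope of dimension at most $\dim Y$.

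\begin{defn}\label{DescentDef}
A presheaf of Abelian groups $F$ \emph{has descent} if
$$0 \to F(T) \to F(T') \xrightarrow{\mathrm{pr}_1^* - \mathrm{pr}_2^*} F(T' \times_T T')$$
is exact for every envelope $T' \to T$. A bivariant theory $\Bb^*$ has descent if, for each $X \to Y$, the presheaf $T \mapsto \Bb^*(X \times_Y T \to T)$ on $Y$-schemes does.
\end{defn}

\begin{lem}\label{DescentLem}
The theory $\op\Omega^*_R$ has descent.
\end{lem}
\begin{proof}
The main theorem of \cite{GK2} states that
$$\Omega_*(T' \times_T T') \xrightarrow{\mathrm{pr}_{1*} - \mathrm{pr}_{2*}} \Omega_*(T') \xrightarrow{\pi_*} \Omega_*(T) \to 0$$
is exact for every envelope $\pi: T' \to T$. It stays exact after tensoring with $R$. Let $Y' \to Y$ be an envelope, and denote all its base changes by $\pi$. A class $c$ over $X \to Y$ is determined by its pullback $c'$, since $c(\pi_*a) = \pi_*c'(a)$. Conversely, if the two pullbacks of $c'$ to $Y' \times_Y Y'$ agree, then $\pi_* \circ c'$ kills the image of $\mathrm{pr}_{1*} - \mathrm{pr}_{2*}$, so this formula defines operators $c$. They commute with pushforwards and refined pullbacks because $c'$ and $\pi_*$ do. They pull back to $c'$ because $\pi$ acquires a section over any $Y'$-scheme.
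\end{proof}

\begin{cor}\label{KernelCor}
Given $X \to Y$, choose smooth envelopes $Y_0 \to Y$ and $Y_1 \to Y_0 \times_Y Y_0$. Let $h_1,h_2: Y_1 \to Y_0$ be the projections, let $X_j := X \times_Y Y_j$, and put
$$\delta := h_1^! - h_2^!: \Omega_*(X_0) \to \Omega_*(X_1).$$
Then $\gamma_R$ is identified with the natural map $R \otimes_\Lb \ker(\delta) \to \ker(R \otimes_\Lb \delta)$. \qed
\end{cor}

\begin{cor}\label{SquareCor}
Let $\pi: \tilde X \to X$ be projective, let $S \subset X$ be closed, and let $E := \pi^{-1}(S)$. If $\pi$ is an isomorphism of reduced schemes over $X - S$, then
$$\op\Omega^*_R(X) = \op\Omega^*_R(\tilde X) \times_{\op\Omega^*_R(E)} \op\Omega^*_R(S).$$
\end{cor}
\begin{proof}
Apply descent to the envelope $\tilde X \sqcup S \to X$. We only need to see that a class on $\tilde X$, whose restriction to $E$ comes from $S$, has equal pullbacks to $\tilde X \times_X \tilde X$. This can be checked on the envelope $\tilde X \sqcup (E \times_S E)$ of $\tilde X \times_X \tilde X$, where it is clear.
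\end{proof}

\begin{ex}\label{DoubleEx}
For a smooth closed subscheme $E$ of a smooth scheme $V$, let
$$D(V,E) := \Spec_V(\Oc_V \times_{\Oc_E} \Oc_V)$$
be two copies of $V$ glued along $E$. Corollary \ref{SquareCor} gives, naturally in $R$ and $E$,
$$\op\Omega^*_R\big(D(V,E)\big) \cong \Omega^*_R(V) \oplus \ker\big(\Omega^*_R(V) \to \Omega^*_R(E)\big).$$
\end{ex}

The classical operational theories are defined using more test schemes and more compatibilities than in Construction \ref{OpCons}. This makes no difference.

\begin{prop}\label{ClassicalProp}
On quasi-projective schemes, $\op\CH^* \cong \op\Omega^*_\Zb$ and $\op K^0[\beta^{\pm1}] \cong \op\Omega^*_{\Zb[\beta^{\pm1}]}$.
\end{prop}
\begin{proof}
The isomorphisms (\ref{ClassicalEq}) respect pushforwards and lci pullbacks, and therefore refined pullbacks by Lemma \ref{DeformationLem}. Restricting operators to quasi-projective test schemes thus gives Grothendieck transformations from the left hand sides to the right hand sides. The classical theories satisfy Lemma \ref{DualityLem} and have descent, by \cite{Fu} Chapter 17, \cite{Ki} Theorem 2.3 and \cite{AP} Sections 4 and 5. Hence both sides are the kernel described in Corollary \ref{KernelCor}.
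\end{proof}

\subsection{Landweber exactness}\label{LandweberSubSect}

Let $F$ be the universal formal group law. For a prime $p$, let $v_n$ be the coefficient of $x^{p^n}$ in its $p$-series $[p](x)$, so that $v_0 = p$, and put $I_{p,n} := (v_0,\dots,v_{n-1}) \subset \Lb$. The sequence $v_0,v_1,\dots$ is regular, and
\begin{equation}\label{HeightEq}
[p](x) \equiv v_n x^{p^n} \mod (I_{p,n}, x^{p^n+1}).
\end{equation}
The algebra $R$ is \emph{Landweber exact} if multiplication by $v_n$ is injective on $R/I_{p,n}R$ for all $p$ and all $n \geq 0$. The kernel of this multiplication is a quotient of $\Tor_1^\Lb(R,\Lb/I_{p,n+1})$. Hence $R$ is Landweber exact as soon as
\begin{equation}\label{TorEq}
\Tor_1^\Lb(R, \Lb/I_{p,n}) = 0 \quad \text{for all $p$ and all $n \geq 1$.}
\end{equation}

Let $\bb = (b_1,b_2,\dots)$ be variables with $b_m$ of homological degree $m$, and let
$$\lambda(x) := x + b_1x^2 + b_2x^3 + \cdots.$$
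We denote by $\eta: \Lb \to \Lb[\bb]$ the map classifying $\lambda\big(F(\lambda^{-1}(x),\lambda^{-1}(y))\big)$. We use the exact functor theorem in the following form.

\begin{thm}[\cite{La}; see \cite{HS} Section 2 for this formulation]\label{LEFT}
If $R$ is Landweber exact, then the composition $\Lb \xrightarrow{\eta} \Lb[\bb] \to R[\bb]$ is flat. In particular $\eta$ is flat.
\end{thm}

\section{Proof of Theorem \ref{UnivThm}}\label{UnivSect}

Here we show that operational cobordism is what remains of $\Omega^*_\der$ after descent is imposed. In this section, bivariant theories are defined on quasi-projective derived schemes as in \cite{An2}, with pushforwards along projective morphisms and pullbacks along derived Cartesian squares. An envelope is a projective morphism whose truncation is an envelope, and Definition \ref{DescentDef} is read with derived fibre products. We extend $\op\Omega^*$ to derived schemes by evaluating it on truncations.

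\subsection{Review of derived cobordism}

\begin{defn}\label{GeomDef}
A bivariant theory $\Bb^*$ is \emph{of geometric type} if it has the following structure and properties (\cite{An2} Section 2.3 and Definition 3.1):
\begin{enumerate}
\item it has orientations $\theta(f)$ along quasi-smooth morphisms, compatible with identities, compositions and derived pullbacks;
\item $\Bb^*(- \to Y)$ takes disjoint unions to direct sums;
\item the first Chern class of a line bundle is the class of the derived zero locus of any section;
\item first Chern classes are nilpotent, and that of a tensor product is given by a formal group law over $\Bb^*(\Spec k)$;
\item the fundamental class of a simple normal crossing divisor in a smooth scheme is given, in terms of its strata and the formal group law, by the Levine--Morel formula for the divisor class.
\end{enumerate}
\end{defn}

These axioms enter only through the following result.

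\begin{thm}[Annala]\label{AnnalaThm}
The theories $\Omega^*_\der$ and $\op\Omega^*$ are of geometric type, the orientation of the latter extending that of Construction \ref{OpCons}. Every theory of geometric type receives a unique orientation preserving Grothendieck transformation from $\Omega^*_\der$. The resulting map
$$\nu: \Omega^*_\der(X \to Y) \to \op\Omega^*(X \to Y)$$
is bijective whenever $Y$ is smooth.
\end{thm}
\begin{proof}
The first two sentences are \cite{An2} Corollary 3.15 and Theorems 1.2, 4.10 and 4.14. For $Y = \Spec k$, the map $\nu$ is the comparison isomorphism of \cite{LS}, by \cite{An2} Theorems 1.1, 1.2 and 4.9. For smooth $Y$, multiplication by $\theta(Y \to \Spec k)$ is bijective in both theories (\cite{An2} Lemma 3.3), which reduces the claim to that case.
\end{proof}

\subsection{Proof of the universal property}

\begin{lem}\label{ExtensionLem}
Let $F$ and $G$ be presheaves of Abelian groups on schemes, or on derived schemes, over a fixed $Y$, and suppose that $G$ has descent. Then a natural transformation $\phi: F \to G$ defined on objects smooth over $k$ extends uniquely to all objects.
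\end{lem}
\begin{proof}
Let $a \in F(T)$, and choose smooth envelopes $T_0 \to T$ and $T_1 \to T_0 \times_T T_0$. The two pullbacks of $\phi(a|_{T_0})$ agree on $T_1$, hence on $T_0 \times_T T_0$. So this element descends to an element $\phi(a) \in G(T)$.

Given $W \to T$ with $W$ smooth, let $W'$ be a smooth envelope of $W \times_T T_0$. Then $\phi(a)|_W$ and $\phi(a|_W)$ both restrict to $\phi(a|_{W'})$. As $W' \to W$ is an envelope, they are equal. This property characterizes $\phi(a)$, which gives independence of choices, additivity, naturality and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{UnivThm}]
Truncation turns derived fibre products into classical ones, so $\op\Omega^*$ has descent by Lemma \ref{DescentLem}. It is of geometric type by Theorem \ref{AnnalaThm}.

Let $u: \Omega^*_\der \to \Bb^*$ be the universal transformation. An orientation preserving $\phi: \op\Omega^* \to \Bb^*$ must satisfy $\phi \circ \nu = u$, so it equals $u \circ \nu^{-1}$ over smooth targets. By Lemma \ref{ExtensionLem}, there is exactly one family of maps $\phi$ that commutes with pullbacks and equals $u \circ \nu^{-1}$ over smooth targets. Equalities in $\Bb^*$ can be tested after pulling back to a smooth envelope of the target. It follows that $\phi$ commutes with pushforwards and that $\phi \circ \nu = u$. In particular, $\phi$ preserves orientations.

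It remains to show that $\phi(c \bullet d) = \phi(c) \bullet \phi(d)$ for $c \in \op\Omega^*(X \to Y)$ and $d \in \op\Omega^*(Y \to Z)$. Pullbacks are multiplicative, so we may assume that $Z$ is smooth. By Lemma \ref{DualityLem}, $d$ is then an integral combination of classes $f_*\theta(h)$, where $V$ is smooth and connected, $f: V \to Y$ is projective, and $h$ is the composition $V \to Z$. We may assume that $d = f_*\theta(h)$. Since $V$ is smooth, $f^*c = \nu(e)$ for some $e$. Using the projection formula twice,
\begin{align*}
\phi(c \bullet d) &= f'_*\phi\big(\nu(e \bullet \theta(h))\big) \\
&= f'_*\big(u(e) \bullet \theta(h)\big) \\
&= f'_*\big(f^*\phi(c) \bullet \theta(h)\big) \\
&= \phi(c) \bullet \phi(d).
\end{align*}
This proves the first claim.

For the second, Lemma \ref{DualityLem} identifies $\op\Omega^*(Y)$ with the ring $\Omega^*(Y)$ when $Y$ is smooth. By \cite{LM} Theorem 1.2.6 there is a unique map of oriented cohomology theories $\Omega^* \to H^*$ on smooth schemes. It extends uniquely by Lemma \ref{ExtensionLem}. The extension is a map of rings, because this can be tested on a smooth envelope.
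\end{proof}

\section{Proof of Theorem \ref{BaseChangeThm}}\label{BaseChangeSect}

We prove in Section \ref{ExactSubSect} that Landweber exactness is sufficient for base change. In Section \ref{TestSubSect} we build reducible schemes showing that it is necessary, and in Section \ref{NormalSubSect} we replace them by normal varieties.

\subsection{Landweber exact coefficients}\label{ExactSubSect}

For an $\Lb$-module $M$, write $M[\bb] := \Lb[\bb] \otimes_\Lb M$ for the extension of scalars along the inclusion, and $\eta^*M$ for the extension of scalars along $\eta$.

\begin{prop}\label{ExactProp}
If $R$ is Landweber exact, then $\gamma_R$ is an isomorphism.
\end{prop}
\begin{proof}
In the notation of Corollary \ref{KernelCor}, let $C$ be the exact sequence
$$0 \to \ker(\delta) \to \Omega_*(X_0) \xrightarrow{\delta} \Omega_*(X_1).$$
We must show that $R \otimes_\Lb C$ is exact. Proposition \ref{LNProp} provides isomorphisms of $\Lb[\bb]$-modules $\eta^*\Omega_*(X_j) \cong \Omega_*(X_j)[\bb]$ that commute with $h_1^!$ and $h_2^!$, and hence with $\delta$. Both extensions of scalars are exact, so these isomorphisms restrict to the kernels and give $\eta^*C \cong C[\bb]$. Tensoring with $R[\bb]$ over $\Lb[\bb]$, we obtain
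$$R[\bb] \otimes_{\eta,\Lb} C \cong (R \otimes_\Lb C)[\bb].$$
The left hand side is exact by Theorem \ref{LEFT}, and the right hand side is a direct sum of copies of $R \otimes_\Lb C$.
\end{proof}

\subsection{Construction of the test schemes}\label{TestSubSect}

Fix a prime $p$ and an integer $n \geq 1$, and let
$$Z := \Pb^1 \times \Pb^p \times \cdots \times \Pb^{p^{n-1}}.$$
Let $x_j$ be the first Chern class of $\Oc(1)$ on the $j$th factor, and let $L_j$ be the pullback of $\Oc(p)$ from that factor, so that $c_1(L_j) = [p](x_j)$. Put
$$B := \Omega^*(Z) = \Lb[x_1,\dots,x_n]/\big(x_j^{p^{j-1}+1}\big)_j, \qquad M := B/\big(c_1(L_1),\dots,c_1(L_n)\big).$$

\begin{lem}\label{SummandLem}
Up to a shift of degrees, $\Lb/I_{p,n}$ is a direct summand of the $\Lb$-module $M$.
\end{lem}
\begin{proof}
We have $M = N_1 \otimes_\Lb \cdots \otimes_\Lb N_n$, where $N_j = \Lb[x]/\big(x^{p^{j-1}+1},[p](x)\big)$. By (\ref{HeightEq}),
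$$(\Lb/I_{p,j-1}) \otimes_\Lb N_j = \bigoplus_{0 \leq i < p^{j-1}} (\Lb/I_{p,j-1})\, x^i \ \oplus\ (\Lb/I_{p,j})\, x^{p^{j-1}}.$$
As $I_{p,0} = 0$, induction on $j$ shows that $\Lb/I_{p,j}$ is a summand of $N_1 \otimes_\Lb \cdots \otimes_\Lb N_j$.
\end{proof}

\begin{cons}\label{PolygonCons}
Put $L_0 = L_{n+1} = \Oc_Z$, and read indices modulo $n+2$. In the bundle of lines $\Pb(L_0 \oplus \cdots \oplus L_{n+1})$ over $Z$, consider the sections $Z_j := \Pb(L_j)$ and the $\Pb^1$-bundles $V_j := \Pb(L_{j-1} \oplus L_j)$. We define
$$T_{p,n} := V_0 \cup \cdots \cup V_{n+1}$$
with its reduced structure. It is projective of dimension $\dim Z + 1$. Its components form a polygon: $V_j \cap V_{j+1} = Z_j$, and there are no other intersections.
\end{cons}

\begin{prop}\label{PolygonProp}
The map $R \otimes_\Lb \op\Omega^*(T_{p,n}) \to \op\Omega^*_R(T_{p,n})$ has cokernel $\Tor_1^\Lb(R,M)$ and kernel $\Tor_2^\Lb(R,M)$.
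\end{prop}
\begin{proof}
Apply Corollary \ref{SquareCor} to $\bigsqcup V_j \to T_{p,n}$ with $S = \bigsqcup Z_j$. It shows that $\op\Omega^*_R(T_{p,n}) = \ker(R \otimes_\Lb \delta)$, where
$$\delta: \bigoplus_j \Omega^*(V_j) \to \bigoplus_j \Omega^*(Z_j), \qquad (a_j)_j \mapsto \big(a_j|_{Z_j} - a_{j+1}|_{Z_j}\big)_j.$$
The target is free over $B$ on the units $\epsilon_j$ of its summands. By the projective bundle formula, $\Omega^*(V_j)$ is free over $B$ on $1$ and $[Z_j \to V_j]$. The normal bundle of $Z_j$ in $V_j$ is $L_{j-1} \otimes L_j^\vee$, so $\delta$ sends these two elements to
$$\epsilon_j - \epsilon_{j-1} \quad \text{and} \quad c_1(L_{j-1} \otimes L_j^\vee)\,\epsilon_j.$$
The cokernel of $\delta$ is therefore the quotient of $B$ by the classes $c_1(L_{j-1} \otimes L_j^\vee)$. By the formal group law, the line bundles whose first Chern class lies in a given ideal form a group. Since $L_0$ is trivial, the cokernel is $M$.

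We have found an exact sequence $0 \to \ker(\delta) \to F_0 \xrightarrow{\delta} F_1 \to M \to 0$ with $F_0$ and $F_1$ free over $\Lb$. After tensoring with $R$, its homology at $F_0$ is $\Tor_1^\Lb(R,M)$ and its homology at $\ker(\delta)$ is $\Tor_2^\Lb(R,M)$. These are the cokernel and the kernel in the statement.
\end{proof}

\begin{prop}\label{DoubleProp}
There is a scheme $T'_{p,n}$ for which the kernel of $R \otimes_\Lb \op\Omega^*(T'_{p,n}) \to \op\Omega^*_R(T'_{p,n})$ is $\Tor_1^\Lb(R,M)$.
\end{prop}
\begin{proof}
Let $V$ be the total space of $\bigoplus_{j=1}^n (L_j \oplus L_j^\vee)$ over $Z$, and let $U \subset V$ be the closed subscheme where all $n$ pairings $L_j \times L_j^\vee \to \Ab^1$ take the value 1. Then $U$ is the fibre product over $Z$ of the complements of the zero sections in the $L_j$. For a line bundle $L$ on a smooth scheme $Y$, localization and homotopy invariance give $\Omega^*(L - Y) = \Omega^*(Y)/(c_1(L))$. Hence the restriction $\Omega^*(V) \to \Omega^*(U)$ is the quotient map $B \to M$. Call its kernel $J$.

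Take $T'_{p,n} := D(V,U)$. By Example \ref{DoubleEx}, the kernel in question is that of $R \otimes_\Lb J \to R \otimes_\Lb B$. This is $\Tor_1^\Lb(R,M)$ because $B$ is free.
\end{proof}

\subsection{Passing to normal varieties}\label{NormalSubSect}

The next lemma is a version of the Cayley trick, which trades several equations for a single one.

\begin{lem}\label{CayleyLem}
For every nonempty scheme $T$ there is a normal variety $H$, projective if $T$ is, with the following property. For all $R$, the map $\gamma_R$ on the cohomology of $T$ is a retract, up to a shift of degrees, of the map $\gamma_R$ on the cohomology of $H$.
\end{lem}
\begin{proof}
Embed $T$ as a closed subscheme of an open $P \subset \Pb^N$ with $N \geq \dim T + 3$, taking $P = \Pb^N$ if $T$ is projective. Let $f_0,\dots,f_r$ be forms of a common degree $d$ that cut out $T$ in $P$, and let
$$H := \{u_0f_0 + \cdots + u_rf_r = 0\} \subset P \times \Pb^r.$$
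This hypersurface contains $T \times \Pb^r$ in codimension at least 2, and the complement is a $\Pb^{r-1}$-bundle over $P - T$. So $H$ is irreducible, and it is normal by Serre's criterion.

Let $W$ be the kernel of the surjection $(u_0,\dots,u_r): \Oc(d,0)^{\oplus (r+1)} \to \Oc(d,1)$ on $\Pb^N \times \Pb^r$. Over $H$, the tuple $(f_0,\dots,f_r)$ is a section $\sigma$ of this rank $r$ bundle, with zero scheme $j: T \times \Pb^r \hookrightarrow H$. Pulling back the orientation of the zero section along $\sigma$ gives a class
$$e \in \op\Omega^r(T \times \Pb^r \to H).$$
By the self-intersection formula for the zero section, $j^*e = c_r(W)$.

Let $q: T \times \Pb^r \to T$ be the projection. For cohomology classes $a$ on $T$ and $a'$ on $H$, define
$$\Phi(a) := j_*(q^*a \bullet e), \qquad \Psi(a') := q_*\big(j^*a' \bullet \theta(q)\big).$$
These formulas make sense in both $R \otimes_\Lb \op\Omega^*$ and $\op\Omega^*_R$, and they commute with $\gamma_R$. The base change of $j$ along itself is the identity, so $j^*\Phi(a) = q^*a \bullet c_r(W)$. By (\ref{ProjEq}),
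$$\Psi(\Phi(a)) = a \bullet w, \qquad w := q_*\big(c_r(W) \bullet \theta(q)\big).$$
The class $w$ is pulled back from the pushforward of $c_r(W)$ to $\Omega^*(\Pb^N) = \Lb[x]/(x^{N+1})$. On a fibre $\Pb^r$, the bundle $W$ is the kernel of $\Oc^{\oplus (r+1)} \to \Oc(1)$, whose top Chern class has degree $(-1)^r$. So the pushforward has constant term $(-1)^r$. Hence $w$ is a unit, and $\Psi \circ \Phi$ is an automorphism in both theories.
\end{proof}

\subsection{Proof of the base change theorem}

\begin{proof}[Proof of Theorem \ref{BaseChangeThm}]
The first condition implies the second by Proposition \ref{ExactProp}, and the second implies the last two.

If the third condition holds, then $\gamma_R$ is surjective on every $T_{p,n}$ by Lemma \ref{CayleyLem}. If the fourth holds, then likewise $\gamma_R$ is injective on every $T'_{p,n}$. In either case $\Tor_1^\Lb(R,M) = 0$ for all $p$ and $n$, by Proposition \ref{PolygonProp} or \ref{DoubleProp}. Lemma \ref{SummandLem} now gives (\ref{TorEq}), so $R$ is Landweber exact.
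\end{proof}

\begin{proof}[Proof of Corollary \ref{CFCor}]
The ring $\Zb[\beta^{\pm1}]$ is torsion free, and at each prime $v_1$ maps to the unit $\pm\beta^{p-1}$. It is therefore Landweber exact. Combine Theorem \ref{BaseChangeThm} with Proposition \ref{ClassicalProp}.
\end{proof}

\section{The case of Chow cohomology}\label{ChowSect}

This section proves Theorem \ref{ChowThm}. The positive claim needs three lemmas. The first is an economical version of Corollary \ref{KernelCor}.

\begin{lem}\label{SmallLem}
If $\dim X \leq n$, then there are a smooth envelope $Y_0 \to X$, a smooth scheme $Y_1$ of dimension at most $n-1$, and $X$-morphisms $h_1,h_2: Y_1 \to Y_0$, such that for all $R$
$$\op\Omega^*_R(X) = \ker\big(h_1^* - h_2^*: \Omega^*_R(Y_0) \to \Omega^*_R(Y_1)\big).$$
\end{lem}
\begin{proof}
We use induction on $n$, starting from the empty scheme. Let $\tilde X$ be the disjoint union of projective resolutions of the reduced components of $X$. Then Corollary \ref{SquareCor} applies with $S$ and $E$ of dimension at most $n-1$. Choose $S_1 \rightrightarrows S_0 \to S$ by induction. Let $E_0 \to E$ be a smooth envelope of dimension at most $n-1$ that factors through $E \times_S S_0$. Since pullback from $E$ to $E_0$ is injective, we can take $Y_0 = \tilde X \sqcup S_0$ and $Y_1 = E_0 \sqcup S_1$, with $h_1$ mapping $E_0$ to $\tilde X$ and $h_2$ mapping it to $S_0$.
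\end{proof}

The second lemma is a truncated form of Quillen's idempotent \cite{Qu}.

\begin{lem}\label{QuillenLem}
There are degree preserving endomorphisms $\varepsilon$ of $\Omega^*(Y)_{(p)}$, natural in the smooth scheme $Y$, that induce the identity on $\CH^*(Y)_{(p)}$ and kill $\Lb_m \cdot \Omega^*(Y)_{(p)}$ for $0 < m \leq p-2$.
\end{lem}
\begin{proof}
The coefficient of $x^{m+1}$ in the logarithm of $F$ lies in $\frac{1}{m+1}\Lb_m$, so it is $p$-integral for $m \leq p-2$. In the operation $S_Y$ of Proposition \ref{LNProp}, substitute this coefficient for $b_m$ when $m \leq p-2$, and substitute 0 for the other $b_m$. The result $\varepsilon$ is natural and congruent to the identity modulo $\Lb_{>0}$.

The series $\lambda$ has become the logarithm modulo $x^p$. So $\varepsilon$ is semilinear over a ring map classifying a law that is congruent to $x+y$ modulo terms of degree $p$. The Lazard ring is generated by the coefficients of $F$, and that of $x^iy^j$ has degree $i+j-1$. Hence this ring map kills $\Lb_m$ for $0 < m \leq p-2$.
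\end{proof}

For smooth $Y$, let $F^i \subset \Omega^*(Y)$ be the $\Lb$-submodule generated by the elements of degree at least $i$. This is a finite filtration, and $F^0 = \Omega^*(Y)$ because $\Zb \otimes_\Lb \Omega^*(Y) = \CH^*(Y)$ vanishes in negative degrees. The module $\gr^i\Omega^*(Y)$ is generated by its part of degree $i$, which is $\CH^i(Y)$. So we have a natural surjection
$$\rho: \Lb \otimes \CH^i(Y) \to \gr^i\Omega^*(Y).$$
Its kernel has been studied in depth by Vishik \cite{Vi} and Sechin \cite{Se}. We give a direct proof of the simple case that we need.

\begin{lem}\label{GradedLem}
If $i \leq p$, then $\rho$ is bijective after localizing at $p$.
\end{lem}
\begin{proof}
For $a \in \Omega^j(Y)$, the coefficients of the nontrivial monomials in $\bb$ in $S_Y(a)$ have degree greater than $j$. Hence $S_Y$ preserves the filtration, and on $\gr^i$ it sends $\rho(l \otimes z)$ to $\rho(\eta(l) \otimes z)$.

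The map $\Omega^*(Y) \to K^0(Y)[\beta^{\pm1}]$ sends $F^i$ into the classes supported in codimension at least $i$, since $\Omega^j(Y)$ is generated by classes $[V \to Y]$ with $\dim V = \dim Y - j$. On $\CH^i(Y)$ it induces, up to a power of $\beta$, the cycle map $\cl: \CH^i(Y) \to \gr^iK^0(Y)$. Composing $\rho$, $S_Y$ and this map, we obtain, again up to a power of $\beta$,
$$\kappa \otimes \cl: \Lb \otimes \CH^i(Y) \to \Zb[\beta^{\pm1}][\bb] \otimes \gr^iK^0(Y),$$
where $\kappa$ is the composition $\Lb \xrightarrow{\eta} \Lb[\bb] \to \Zb[\beta^{\pm1}][\bb]$.

The Hattori--Stong theorem \cite{Ha,St} says that $\kappa$ is a split injection of Abelian groups. The map $\cl$ is injective for $i=0$, and for $i \geq 1$ its kernel is killed by $(i-1)!$ (\cite{Fu} Example 15.3.6). As $\Zb[\beta^{\pm1}][\bb]$ is free over $\Zb$, the map $\kappa \otimes \cl$ is injective at $p$ when $i \leq p$. The same then holds for $\rho$.
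\end{proof}

\begin{proof}[Proof of Theorem \ref{ChowThm}]
(1) Localize all groups at $p$. Choose $Y_0$ and $Y_1$ as in Lemma \ref{SmallLem}, so that $\dim Y_1 \leq p$, and write $\delta = h_1^* - h_2^*$ in both cobordism and Chow theory.

To prove surjectivity, we lift a class $z \in \CH^i(Y_0)$ with $\delta z = 0$ to the kernel of $\delta$ in $\Omega^i(Y_0)$. This is clear for $i=0$. For $i=1$, the class $z$ is a $\Zb_{(p)}$-multiple of $c_1(L)$ for a line bundle with $h_1^*L \cong h_2^*L$, and we use the first Chern class in cobordism. For $i \geq 2$, take any lift $a \in \Omega^i(Y_0)$. Then
$$\delta a \in \sum_{m>0} \Lb_m \cdot \Omega^{i+m}(Y_1).$$
Only the terms with $i+m \leq p$ can be nonzero, and for them $m \leq p-2$. By Lemma \ref{QuillenLem}, $\varepsilon(a)$ is a lift of $z$ with $\delta\varepsilon(a) = \varepsilon(\delta a) = 0$.

To prove injectivity, it is enough to show that $\Tor_1^\Lb(\Zb,Q) = 0$ for $Q := \delta(\Omega^*(Y_0))$, since then $\Zb \otimes_\Lb \ker(\delta)$ injects into $\CH^*(Y_0)$. Filter $Q$ by $Q^i := \delta(F^i)$, and let $C^i := \delta(\CH^i(Y_0))$. By the lifting just proved, the surjection $\Lb \otimes \CH^i(Y_0) \to Q^i/Q^{i+1}$ factors through $\Lb \otimes C^i$. The composition
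$$\Lb \otimes C^i \twoheadrightarrow Q^i/Q^{i+1} \to \gr^i\Omega^*(Y_1)$$
is the restriction of $\rho$. It is injective by Lemma \ref{GradedLem} if $i \leq p$, and because $C^i = 0$ otherwise. Thus $Q^i/Q^{i+1} \cong \Lb \otimes C^i$. As $\Lb$ is flat over $\Zb$, we have $\Tor_1^\Lb(\Zb, \Lb \otimes C^i) = 0$, and the claim follows because the filtration is finite.

(2) The group $\Tor_i^\Lb(\Zb,\Lb/I_{p,n})$ is the $i$th Koszul homology of the length $n$ sequence $(p,0,\dots,0)$ in $\Zb$. It is a $\Zb/p$-vector space of dimension $\binom{n-1}{i}$. By Lemma \ref{SummandLem} and Proposition \ref{PolygonProp}, $\gamma_{(p)}$ is not surjective for $T_{p,2}$, which has dimension $p+2$, and it is not injective for $T_{p,3}$.

(3) Let $U$ be the complement of the zero section in the bundle $\Oc(p)$ over $\Pb^1$. Then $\Omega^*(U) = \Lb \oplus (\Lb/p)x$, where $x = c_1(\Oc(1))$. In a large projective space $\Pb^N$, choose a $p$-uple Veronese embedding of $\Pb^p$ and a line $\ell$ disjoint from it. Put
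$$V := U \times \Pb^N, \qquad E := U \times \Pb^p, \qquad E' := E \sqcup (U \times \ell),$$
and consider the finite morphism $D(V,E) \to D(V,E')$. By Example \ref{DoubleEx}, it induces an isomorphism on $\op\Omega^*_R$ if and only if every class in $\Omega^*_R(V)$ that vanishes on $E$ also vanishes on $U \times \ell$.

Let $h$ and $y$ be the hyperplane classes of $\Pb^N$ and $\Pb^p$. Suppose that $\sum_i (a_i + a'_ix)h^i \in \Omega^*(V)$ vanishes on $E$, where $a_i \in \Lb$ and $a'_i \in \Lb/p$. Since $h$ restricts to $[p](y)$, this means, by (\ref{HeightEq}), that
$$\sum_i a_i\,[p](y)^i = 0 \ \text{ in } \Lb[y]/(y^{p+1}), \qquad a'_0 + a'_1v_1y^p = 0 \ \text{ in } (\Lb/p)[y]/(y^{p+1}).$$
As $p,v_1$ is a regular sequence, $a_0 = a_1 = 0$ and $a'_0 = a'_1 = 0$. So the class vanishes on $U \times \ell$. In Chow theory, on the other hand, $xh$ restricts to $pxy = 0$ on $E$, and to an element of order $p$ on $U \times \ell$.
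\end{proof}

\begin{rem}
On $T_{p,2}$ the failure already occurs in degree 2. It comes from the syzygy $x_1 \cdot px_2 - x_2 \cdot px_1 = 0$ in the Chow ring of $\Pb^1 \times \Pb^p$. In cobordism, the corresponding expression $x_1[p](x_2) - x_2[p](x_1)$ is congruent to $v_1x_1x_2^p$ modulo $p$.
\end{rem}

\appendix

\section{Refined pullbacks and the Landweber--Novikov operation}\label{LNSect}

The universal property of $\Omega_*$ produces maps that respect ordinary lci pullbacks, but we need them to respect refined ones. This is achieved by deformation to the normal cone, as in \cite{Fu} Chapters 5 and 6. Annala argues in the same way for virtual pullbacks in $G$-theory (\cite{An2} Section 5).

Let $i: Z \hookrightarrow Y$ be a regular embedding and let $X \to Y$ be a morphism. Put $W := X \times_Y Z$, and let $N$ be the pullback of the normal bundle of $i$ to $W$. Let $M_{W/X}$ be the deformation space of $W \subset X$. It is flat over $\Ab^1$, equals $\Gb_m \times X$ over $\Gb_m$, and has the normal cone $C$ as its fibre over 0. We have maps
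$$X \xleftarrow{\ \mathrm{pr}\ } \Gb_m \times X \subset M_{W/X} \xleftarrow{\ \iota\ } C \xrightarrow{\ j\ } N \xleftarrow{\ s\ } W,$$
where $j$ is a closed embedding and $s$ is the zero section.

\begin{lem}\label{DeformationLem}
Let $A_*$ be $\Omega^R_*$, $\CH_*$ or $G_0[\beta^{\pm1}]$, and let $a \in A_*(X)$. Then $\mathrm{pr}^*a$ extends to a class $\tilde a \in A_*(M_{W/X})$, and for any such extension
$$i^!a = s^*j_*\iota^*\tilde a.$$
\end{lem}
\begin{proof}
An extension exists because restriction to an open subscheme is surjective. Consider the regular embedding $\tilde\imath: \Ab^1 \times Z \hookrightarrow M_{Z/Y}$ of flat $\Ab^1$-schemes. The inverse image of $\Ab^1 \times Z$ in $M_{W/X}$ is $\Ab^1 \times W$. By homotopy invariance, the class $\tilde\imath^{\,!}\tilde a \in A_*(\Ab^1 \times W)$ has the same restriction to the fibres over 1 and 0. Refined pullbacks commute with each other, so the first restriction is $i^!a$ and the second is $s^!\iota^*\tilde a$. They also commute with pushforwards, so the latter equals $s^*j_*\iota^*\tilde a$.
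\end{proof}

\begin{cons}\label{LNCons}
For a vector bundle $E$ on $X$ with Chern roots $\xi_l$, let
$$t(E) := \prod_l (1 + b_1\xi_l + b_2\xi_l^2 + \cdots).$$
This is an $\Lb[\bb]$-linear automorphism of $\Omega_*(X)[\bb]$. It is multiplicative in $E$, so it is defined for virtual bundles too.

Twisting the pullback along each lci morphism $f$ by $t(N_f)$, where $N_f$ is the virtual normal bundle, makes $\Omega_*[\bb]$ into a new oriented Borel--Moore homology theory (\cite{LM} Section 7.4). The universality of $\Omega_*$ (\cite{LM} Theorem 7.1.3) then gives the \emph{total Landweber--Novikov operation}
$$S: \Omega_*(X) \to \Omega_*(X)[\bb].$$
It preserves degrees, commutes with projective pushforwards and external products, and satisfies
\begin{equation}\label{TwistEq}
S \circ f^* = t(N_f) \circ f^* \circ S.
\end{equation}
By uniqueness it is the identity modulo $(\bb)$. The twisted first Chern class of a line bundle $L$ is $\lambda(c_1(L))$, so $S$ is equal to $\eta$ on $\Omega_*(\Spec k) = \Lb$. Hence $S$ is $\eta$-semilinear.

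Given a morphism $X \to Y$ with $Y$ smooth, we put
$$S_Y := t(T_Y|_X) \circ S: \Omega_*(X) \to \Omega_*(X)[\bb].$$
\end{cons}

\begin{prop}\label{LNProp}
The map $S_Y$ preserves degrees, is $\eta$-semilinear, and is the identity modulo $(\bb)$. Moreover:
\begin{enumerate}
\item its linearization $\eta^*\Omega_*(X) \to \Omega_*(X)[\bb]$ is bijective;
\item $S_{Y'} \circ h^! = h^! \circ S_Y$ for every morphism $h: Y' \to Y$ of smooth schemes.
\end{enumerate}
\end{prop}
\begin{proof}
The first sentence follows from the corresponding properties of $S$.

(1) The linearization is a map of non-negatively graded $\Zb[\bb]$-modules, and it is the identity of $\Omega_*(X)$ modulo $(\bb)$. By the graded Nakayama lemma it is surjective. Since $\Tor_1^{\Zb[\bb]}(\Zb,\Omega_*(X)[\bb]) = 0$, its kernel vanishes modulo $(\bb)$, and is therefore zero.

(2) We first extend (\ref{TwistEq}) to refined pullbacks. An lci morphism is a regular embedding followed by a smooth morphism, and refined smooth pullbacks are ordinary ones. So it suffices to treat a regular embedding $i$, for which we use the notation of Lemma \ref{DeformationLem}. The open embedding, the projection $\mathrm{pr}$ and the divisor $\iota$ have trivial virtual normal bundles, so $S$ commutes with the pullbacks along them. In particular $S\tilde a$ extends $\mathrm{pr}^*Sa$. Applying Lemma \ref{DeformationLem} to $a$ and to $Sa$, we get
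$$S(i^!a) = S(s^*j_*\iota^*\tilde a) = t(N)\,s^*j_*\iota^*S\tilde a = t(N)\,i^!Sa.$$
For $h$ as in the statement we have $N_h = h^*T_Y - T_{Y'}$, and therefore
$$S_{Y'} \circ h^! = t(T_{Y'}) \circ t(N_h) \circ h^! \circ S = t(h^*T_Y) \circ h^! \circ S = h^! \circ S_Y.$$
This completes the proof.
\end{proof}

\end{document}
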